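\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}

\title[Skein algebras of closed surfaces and quantum tori]{Skein algebras of closed surfaces and quantum tori: one localization is necessary and sufficient}
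\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Detcherry and Santharoubane embedded the Kauffman bracket skein algebra of a closed surface of genus $g$ in a quantum torus localized along the $3g-3$ curves of a pants decomposition, and asked whether the localization can be avoided. For $g\ge3$ we show that it suffices to localize along a single curve, and that this last localization cannot be removed: the skein algebra over $\Z[A^{\pm1}]$ has no homomorphism to any quantum torus. The obstruction is that no algebraic torus maps dominantly to the $\mathrm{SL}_2(\C)$-character variety.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be a closed connected oriented surface of genus $g$ and let $X$ be its $\mathrm{SL}_2(\C)$-character variety. The Kauffman bracket skein algebra $S(\Sigma)$ is a $\Z[A^{\pm1}]$-algebra with the multicurves as a basis. At $A=-1$ it becomes $\C[X]$, a curve going to minus its trace function \cite{Bu,PS}, and commutators give the Goldman bracket to first order \cite{Tu}. A spin structure exchanges $A$ and $-A$ \cite{Ba}, so the specialization at $A=1$ is also isomorphic to $\C[X]$.

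A \emph{quantum torus} of rank $r$ is an algebra of Laurent polynomials in $r$ variables which commute up to powers of $A$, or of $A^{1/2}$ when the ground ring contains it. The quantum trace of Bonahon and Wong \cite{BW11} embeds the skein algebra of a punctured surface in a quantum torus, and Frohman and Gelca \cite{FG} treated the closed torus. Finding such an embedding for the other closed surfaces is Problem 3.14 of \cite{Ko}; see also \cite{LY}. In genus two, a one-parameter deformation of the skein algebra \cite{CS} is embedded in a quantum torus in \cite{A+}. In general genus two substitutes are known. Bloomquist, Karuo and L\^e \cite{BKL} embed an associated graded algebra of $S(\Sigma)$. Detcherry and Santharoubane \cite[Theorem 1.1]{DS} construct an embedding
$$\sigma:S(\Sigma)\longrightarrow \cA_1^{\otimes(3g-3)},$$
with one factor for each curve of a pants decomposition. Here $\cA_1$ is generated by $Q^{\pm1},E^{\pm1}$, subject to $QE=AEQ$, and by the inverses of the elements $A^kQ^2-A^{-k}Q^{-2}$, $k\in\Z$. They ask whether one can do without these inverses \cite[Question 1.6]{DS}.

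We determine how many localized factors are needed. From now on $g\ge3$, and all homomorphisms are unital. Let $\OO\subset\C(A^{1/2})$ be the ring of rational functions without a pole at $A^{1/2}=1$, and put $\hbar=A^{1/2}-1$.

\begin{theorem}\label{thm:one}
Let $\alpha$ be a non-separating curve on $\Sigma$. There are a quantum torus $\cT$ of rank $6g-8$ over $\OO$ and an injective $\Z[A^{\pm1}]$-algebra homomorphism
$$\Theta:S(\Sigma)\longrightarrow\cT\otimes\cA_1$$
such that $\Theta(\alpha)=-(A^2Q^2+A^{-2}Q^{-2})$. It remains injective at $A^{1/2}=1$.
\end{theorem}

So the number of localized variables drops from $3g-3$ to one, while the total rank is still $6g-6$. The price is the extension of scalars to $\OO$. The next theorem shows that one cannot go further, and answers the question of \cite{DS} in the negative.

\begin{theorem}\label{thm:none}
There is no $\Z[A^{\pm1}]$-algebra homomorphism, injective or not, from $S(\Sigma)$ to a quantum torus of any rank over $\Z[A^{\pm1}]$ or over $\OO$.
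\end{theorem}

Both theorems use a rigidity property. Call an $\OO$-algebra $B$ a \emph{deformation algebra} if $\hbar$ is not a zero divisor in $B$, if $\bigcap_k\hbar^kB=0$, and if $B/\hbar B$ is a commutative domain. Quantum tori over $\OO$ are examples, and so is $\cT\otimes\cA_1$.

\begin{proposition}\label{prop:rigid}
Every $\Z[A^{\pm1}]$-algebra homomorphism from $S(\Sigma)$ to a deformation algebra $B$ is injective, and induces an injection $\C[X]\to B/\hbar B$.
\end{proposition}

When $B$ is a quantum torus, $B/\hbar B$ is a ring of Laurent polynomials. Theorem \ref{thm:none} therefore follows from the next statement, whose proof takes up most of the paper.

\begin{theorem}\label{thm:torus}
There is no dominant morphism $(\C^*)^r\to X$, for any $r$.
\end{theorem}

Thus $X$ has no torus chart, even of degree greater than one, although it is log Calabi--Yau by the work of Arg\"uz and Bousseau \cite{AB}. There is also a consequence at roots of unity.

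\begin{corollary}
Let $\xi$ be a primitive $2p$-th root of unity with $p$ odd, and let $T_p$ be the Chebyshev polynomial. No embedding of $S(\Sigma)\otimes_{A=\xi}\C$ in a complex quantum torus sends $T_p(\gamma)$ to a central element for every curve $\gamma$.
\end{corollary}

Indeed, the $T_p(\gamma)$ generate a copy of $\C[X]$ \cite{BW16,FKL}, and the center of a quantum torus is a ring of Laurent polynomials.

We obtain Theorem \ref{thm:one} by comparing $\sigma$ with the quantum trace of $\Sigma\setminus\alpha$. The idea of expanding curve operators in a parameter and treating the coefficients as new generators appears in genus two in \cite{A+}. For surfaces with marked points, Schrader and Shapiro \cite{SS} describe cutting along a curve by a similar localization.

For Theorem \ref{thm:torus}, we show that a dominant map from a torus of dimension $6g-6$ would be \'etale over the smooth locus, and we study the divisors along which it fails to be proper, as one does for the Jacobian problem. Each such divisor determines a curve on $\Sigma$, and these curves are disjoint. An affine line in $X$ then lifts to the torus, which is absurd. The link between valuations and laminations is due to Morgan and Shalen \cite{MoS}, and its Poisson aspects to March\'e and Simon \cite{MaS}. Affine lines in character varieties were studied by Whang \cite{Wh}. Our use of a Pell equation was suggested by the non-proper \'etale maps which Dubouloz and Palka \cite{DP} build from Chebyshev polynomials.

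Theorem \ref{thm:none} needs the specialization at $A=1$ to exist, which is automatic over $\Z[A^{\pm1}]$. We leave the following open.

\begin{question}
Does Theorem \ref{thm:none} hold for quantum tori over the field $\C(A^{1/2})$? Does Theorem \ref{thm:one} hold over $\Z[A^{\pm1/2}]$?
\end{question}

Proposition \ref{prop:rigid} is proved in Section \ref{sec:rigid} and Theorem \ref{thm:one} in Section \ref{sec:one}. Sections \ref{sec:FN} and \ref{sec:missing} prove Theorem \ref{thm:torus}; they use nothing from the earlier sections except formula \eqref{eq:kappa}.

\section{Homomorphisms to deformation algebras}\label{sec:rigid}

\subsection{Relations in small subsurfaces}
A \emph{curve} is an essential simple closed curve. Put $q=A^2$, $\theta=q+q^{-1}$ and $[x,y]=xy-yx$. We recall the relations of Bullock and Przytycki \cite{BP}. If two curves $x,y$ meet once, then for one of their two resolutions $z$,
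\begin{equation}\label{eq:torus}
xy-(A+A^{-1})z=-[x,y]/(A^2-1),
\end{equation}
and the same holds after a cyclic permutation of $x,y,z$. Exchanging $x$ and $y$ gives the other resolution.

In a four-holed sphere with boundary $d_1,\dots,d_4$, let $x$ and $y$ be curves meeting twice, $x$ surrounding $d_1,d_2$ and $y$ surrounding $d_2,d_3$. Put
$$p_x=d_1d_2+d_3d_4,\quad p_y=d_2d_3+d_1d_4,\quad p_z=d_1d_3+d_2d_4,\quad p_0=d_1d_2d_3d_4+\textstyle\sum d_i^2.$$
For one of the two connected resolutions $z$ we have
\begin{equation}\label{eq:sphere}
xy-\theta z-p_z=-[x,y]/(q^2-1),
\end{equation}
together with its cyclic permutations, and
\begin{equation}\label{eq:cubic}
qxyz=q^2x^2+q^{-2}y^2+q^2z^2+qp_xx+q^{-1}p_yy+qp_zz+p_0-\theta^2 .
\end{equation}

Let $\kappa(a,b,c)=a^2+b^2+c^2-abc-4$. A representation of a pair of pants is reducible exactly when $\kappa$ vanishes on its boundary traces. Expanding, one checks that
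\begin{gather}
\kappa(a+a^{-1},b+b^{-1},c+c^{-1})=(abc)^{-2}(1-abc)(ab-c)(bc-a)(ca-b),\label{eq:kappa}\\
\kappa(-t,d_1,d_2)\,\kappa(-t,d_3,d_4)=(t^2-4)(t^2+p_xt+p_0-4)+p_y^2+p_z^2+tp_yp_z.\label{eq:quartic}
\end{gather}

\subsection{Proof of Proposition \ref{prop:rigid}}
We denote curves and their images in $B$ by the same letters. After twisting by a spin structure, $A$ acts on $B$ as $-(1+\hbar)^2$. It is enough to show that $\C[X]\to B/\hbar B$ is injective, because $S(\Sigma)\otimes\OO$ is free and $B$ has no torsion.

This map is Poisson, up to a non-zero constant, for the bracket induced by $[\cdot,\cdot]/\hbar$. Its kernel therefore defines an irreducible subvariety $X_0$ preserved by all Hamiltonian vector fields. The irreducible characters form a symplectic manifold $X^\irr$. The reducible ones form $X^\red=\mathrm{Hom}(H_1(\Sigma),\C^*)/\pm$, on which the bracket is given by the intersection form, and is non-degenerate away from the finitely many central characters \cite{Go86}. So $X_0$ is a central character, or $X^\red$, or $X$. We exclude the first two cases.

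\smallskip
\emph{Suppose that $X_0$ is a central character.} Put $u=A+A^{-1}$ and take $x,y,z$ as in \eqref{eq:torus}. Write $x=\epsilon_x(u+x')$ with $\epsilon_x=\pm1$ and $x'\in\hbar B$, and similarly for $y,z$. Then \eqref{eq:torus} gives $\epsilon_x\epsilon_y=\epsilon_z$ and
$$u(x'+y'-z')=-x'y'-[x',y']/(A^2-1).$$
If $x',y',z'$ lie in $\hbar^eB$, this equation and its cyclic permutations show that they lie in $\hbar^{2e}B$. Hence they vanish, and every non-separating curve maps to $\pm u$. As $g\ge3$, there is a four-holed sphere with connected complement. There \eqref{eq:sphere} says that $(u^2-2)u$ is an integer multiple of $u^2$, which is false.

\smallskip
\emph{Suppose that $X_0=X^\red$.} Let $k$ be an algebraic closure of the fraction field of $B/\hbar B$. There is an injective homomorphism $m:H_1(\Sigma)\to k^*$ such that each curve $\gamma$ reduces to $-m(\gamma)-m(\gamma)^{-1}$. Take a pants decomposition by non-separating curves. Each of its curves $x$ lies between two distinct pants $P=(x,d_1,d_2)$ and $P'=(x,d_3,d_4)$. Choose $y,z$ as in \eqref{eq:sphere}.

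We first show that $x,y,z$ commute. Suppose that $[x,y]=\hbar^ew_1$ and $[x,z]=\hbar^ew_2$. Each $w_i$ commutes with $d_1$ and $d_2$. Modulo $\hbar$, the element $x$ is algebraic over $\C(d_1,d_2)$, so its Poisson bracket with $w_i$ vanishes. That is, $[x,w_i]\in\hbar^2B$. Applying $[x,\cdot]$ to \eqref{eq:sphere} for $(x,y,z)$ and for $(z,x,y)$ gives
$$xw_1-2w_2\equiv0,\qquad xw_2-2w_1\equiv0\pmod\hbar.$$
Since $x^2\not\equiv4$, both $w_i$ lie in $\hbar B$. By induction $[x,y]=[x,z]=0$, and then $[y,z]=0$ by \eqref{eq:sphere}.

Relations \eqref{eq:sphere} and \eqref{eq:cubic} now read
$$p_x=yz-\theta x,\quad p_y=xz-\theta y,\quad p_z=xy-\theta z,\quad p_0=x^2+y^2+z^2+\theta^2-\theta xyz.$$
These are the four quantities attached to $(x,-\theta,y,z)$ in place of $(d_1,\dots,d_4)$. By \eqref{eq:quartic}, the monic polynomial $\kappa(-t,x,-\theta)$ divides $\kappa(-t,d_1,d_2)\kappa(-t,d_3,d_4)$.

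The pants curves generate a commutative domain over $\OO$. Extend the $\hbar$-adic valuation to an algebraic closure of its fraction field, and embed the residue field in $k$. For each oriented pants curve $c$, write $c=-a_c-a_c^{-1}$ with $a_c$ reducing to $m(c)$. Reversing $c$ inverts $a_c$. For a pair of pants $P$, let $\pi_P$ be the product of the $a_c$ over its oriented boundary. Then $\pi_P$ reduces to $1$, and $\prod_P\pi_P=1$.

Orient $x$ as a boundary of $P$ and substitute $t=-\zeta-\zeta^{-1}$. We look at the roots $\zeta$ which reduce to $m(x)$, using \eqref{eq:kappa} and $m(c)^2\neq1$. For $\kappa(-t,x,-\theta)$ they are $qa_x$ and $q^{-1}a_x$. For the product they are $\pi_P^{-1}a_x$ and $\pi_{P'}a_x$. Hence $\pi_P=\pi_{P'}\in\{q,q^{-1}\}$. By connectedness all the $\pi_P$ are equal, so $q^{2g-2}=1$, a contradiction. \qed

\section{An embedding localized along one curve}\label{sec:one}

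\subsection{The cut surface}
We use the pants decomposition of \cite[Section 3]{DS}, with $\alpha$ as its first curve. Thus $\alpha$ and a curve $\beta$ meeting it once fill a one-holed torus, whose boundary $\gamma$ is a pants curve. Let $\Sigma'$ be the complement of this torus, and let $(\gamma,d,d')$ be the pair of pants of $\Sigma'$ adjacent to $\gamma$. The two pants adjacent to $\gamma$ form a four-holed sphere with boundary $\alpha,\alpha,d,d'$. It contains the ``separating edge curve'' of \cite{DS}, which we call $\delta$, and the curve called $\tau$ there. The triple $(x,y,z)=(\gamma,\delta,\tau)$ satisfies \eqref{eq:sphere} with $p_y=p_z=\alpha u$, where $u=d+d'$. The curve $\delta$ meets $\beta$ once.

Let $\Bbbk=\C(A^{1/2})$. Over $\Bbbk$, write the target of $\sigma$ as $\cA'\otimes\cA_1$, the last factor corresponding to $\alpha$. Put $H=A^2Q^2$ and $\F=\Bbbk(Q)$. Let $S^\circ$ be the skein algebra over $\F$ of the twice-punctured surface $\Sigma\setminus\alpha$, with both peripheral curves set equal to $-H-H^{-1}$.

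\begin{definition}
Let $\mathcal C$ be a $\Bbbk$-algebra. An $\F$-algebra homomorphism $\rho:S^\circ\to\mathcal C\otimes\F$ is \emph{split} if $\rho(S(\Sigma'))\subset\mathcal C$ and there are $a_\rho,b_\rho,c_\rho\in\mathcal C$ with
$$\rho(\delta)=a_\rho H+b_\rho H^{-1},\qquad \rho(\tau)=b_\rho H+c_\rho H^{-1}.$$
\end{definition}

\begin{lemma}\label{lem:sigma}
The map $\sigma$ induces an injective split homomorphism $S^\circ\to\cA'\otimes\F$.
\end{lemma}

\begin{proof}
The images of multicurves disjoint from $\alpha$ do not involve $E$. Those of multicurves in $\Sigma'$ do not involve $Q$ either, as the fusion rules defining $\sigma$ are local. Injectivity is the argument of \cite[Section 2.3]{DS}. Among multicurves disjoint from $\alpha$, with no component parallel to $\alpha$ and with given intersection numbers with the pants curves, the extremal coefficients are the products of one non-zero function by linearly independent Laurent polynomials in the variables other than $Q$. They therefore stay independent over $\F$.

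The formulas of \cite[Section 3]{DS} read
\begin{align*}
\sigma(\delta)&=E_\gamma^2G_2+G_0+E_\gamma^{-2}G_{-2},\\
\sigma(\tau)&=-E_\gamma^2G_2A^4Q_\gamma^2+G_0-E_\gamma^{-2}G_{-2}Q_\gamma^{-2}.
\end{align*}
Because two boundary curves equal $\alpha$, the coefficients there take the form
$$G_2=(H-A^4Q_\gamma^2H^{-1})G_2',\quad G_0=(H+H^{-1})G_0',\quad G_{-2}=(H-Q_\gamma^{-2}H^{-1})G_{-2}',$$
with $G'_{\pm2}\in\cA'$ and $G_0'=-\sigma(u)/(\sigma(\gamma)-\theta)\in\cA'$. So the coefficient of $H^{-1}$ in $\sigma(\delta)$ equals that of $H$ in $\sigma(\tau)$.
\end{proof}

\begin{lemma}\label{lem:psi}
There are a quantum torus $\cT$ of rank $6g-8$ over $\OO$ and a split homomorphism $\psi:S^\circ\to\cT\otimes\F$ such that $\psi(S(\Sigma'))$, $a_\psi$ and $b_\psi$ lie in $\cT$, and $\psi(\gamma)$ is not a scalar.
\end{lemma}

\begin{proof}
Let $o_1,o_2$ be the punctures. Each of $\gamma,\delta,\tau$ bounds a pair of pants together with $o_1$ and one other hole of the four-holed sphere. Take the loop at $o_1$ around that hole. The three loops bound an ideal triangle. The loop $e_1$ coming from $\gamma$ encloses an arc $e_0$ from $o_1$ to $o_2$. Complete these four arcs to an ideal triangulation, which has $6g-6$ edges.

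The quantum trace \cite{BW11} is injective. Its target is spanned by the Weyl-ordered monomials $Z^k$, where $k$ is an integer combination of edges with even sum around each triangle. The peripheral curve at $o_i$ goes to $P_i+P_i^{-1}$, where the central monomial $P_i$ has as exponent the sum of the half-edges at $o_i$. The coefficients of $(e_0,e_1)$ are $(1,2)$ for $P_1$ and $(1,0)$ for $P_2$, and the coefficient of $e_1$ is always even. So the target is $\cT[P_1^{\pm1},P_2^{\pm1}]$, where $\cT$ is spanned by the monomials involving neither $e_0$ nor $e_1$. Curves in $\Sigma'$ avoid these two edges, so they map to $\cT$.

The half-edges at $o_1$ form three consecutive blocks $B_1=(e_1,e_0,e_1),B_2,B_3$, each running from one end of one of our loops to its other end. In some order, $\delta$ and $\tau$ are the curve $c$ which crosses $B_1$ and then $B_2$, and the curve $c'$ which crosses $B_3$ and then $B_1$; both close up through the triangle. Let $h_1,\dots,h_l$ be the sequence of edges crossed by one of them. For the appropriate direction around $o_1$, the corners at $o_1$ force an admissible state to be non-decreasing along this sequence. The closing corner turns the other way and adds no condition. Hence the quantum trace is
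$$\sum_{j=0}^lZ^{-h_1-\dots-h_j+h_{j+1}+\dots+h_l}.$$
To see that the coefficients are $1$, let the height increase steadily along the curve, starting from its only crossing with $e_0$. The biangles then contribute nothing to the state sum of \cite{BW11}, so each coefficient is a power of $A^{1/2}$. It is also invariant under $A^{1/2}\mapsto A^{-1/2}$ \cite{AK}.

Write $B_i$ also for the sum of the edges in the block. In both sums the coefficients of $(e_0,e_1)$ are $\pm(1,2)$ or $\pm(1,0)$. The terms of $c$ with the sign $+$, and the terms of $c'$ with the sign $-$, are respectively
$$P_1Z^{-B_3}+P_2Z^{B_2}\qquad\text{and}\qquad P_2^{-1}Z^{-B_3}+P_1^{-1}Z^{B_2}.$$
We obtain $\psi$ by setting $P_1=P_2=-H$ if $c=\tau$, and $P_1=P_2=-H^{-1}$ if $c=\delta$.
\end{proof}

Let $\cB\subset\cA'$ be the $\Bbbk$-algebra generated by $\sigma(S(\Sigma'))$, $a_\sigma$ and $b_\sigma$.

\begin{lemma}\label{lem:phi}
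There is a homomorphism $\varphi:\cB\to\cT\otimes\Bbbk$ with $\varphi(a_\sigma)=a_\psi$, $\varphi(b_\sigma)=b_\psi$, and $\varphi\circ\sigma=\psi$ on $S(\Sigma')$.
\end{lemma}

\begin{proof}
Let $\rho$ be split. Take the coefficient of $H^{-1}$ in \eqref{eq:sphere} for $(\gamma,\delta,\tau)$, and the coefficient of $H$ for $(\tau,\gamma,\delta)$. Eliminating $b_\rho\rho(\gamma)$ gives $qc_\rho+q^{-1}a_\rho=\rho(\gamma)b_\rho+\rho(u)$, that is,
\begin{equation}\label{eq:b}
\rho(\gamma+qH^2+q^{-1}H^{-2})\,b_\rho=\rho(qH\tau+q^{-1}H^{-1}\delta-u).
\end{equation}

The non-zero elements of $\F[\gamma]$ form a left Ore set in the domain $S^\circ$. Indeed, let $L$ and $R$ be left and right multiplication by $\gamma$. By Lemma \ref{lem:sigma} and the relation $Q_\gamma E_\gamma=AE_\gamma Q_\gamma$, any $s\in S^\circ$ is killed by a product of operators $L^2+R^2-(q^j+q^{-j})LR+(q^j-q^{-j})^2$. So $M=\F[\gamma]s\F[\gamma]$ is finitely generated as a right $\F[\gamma]$-module. For $0\ne f\in\F[\gamma]$, the space $M/Mf$ has finite dimension, so $f's\in Mf$ for some non-zero $f'\in\F[\gamma]$.

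Both $\sigma$ and $\psi$ are injective on $\F[\gamma]$. They therefore extend to the localization, with values in the skew fields of fractions of their targets, and $\sigma$ stays injective. By \eqref{eq:b}, one element $b$ of the localization has images $b_\sigma$ and $b_\psi$. Then $H^{-1}\delta-H^{-2}b$ has images $a_\sigma$ and $a_\psi$. We take $\varphi=\psi\circ\sigma^{-1}$ on $\cB$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}
Let $S^+\subset S(\Sigma)$ be the subalgebra of those $s$ for which $\sigma(s)\in\cB\otimes\cA_1$ and $\Theta(s):=(\varphi\otimes\mathrm{id})\sigma(s)$ lies in $\cT\otimes\cA_1$. It contains $\alpha$, $\delta$ and the curves of $\Sigma'$. It contains $\beta$ too, since by \cite[Section 3]{DS}
$$\sigma(\beta)=E+E^{-1}\,\frac{A^2Q^4+A^{-2}Q^{-4}+\sigma(\gamma)}{(A^2Q^2-A^{-2}Q^{-2})(Q^2-Q^{-2})}.$$
So $S^+$ contains a Humphries system $\mathcal H$ starting with the chain $\alpha,\beta,\delta$. Its curves meet pairwise at most once, and their Dehn twists generate the mapping class group \cite{FM}.

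We conclude by a variant of an argument of Santharoubane \cite{Sa}. Commutators in $\cT\otimes\cA_1$ are divisible by $\hbar$. So \eqref{eq:torus} shows that if two curves $x,y\in S^+$ meet at most once, then $t_x^{\pm1}(y)\in S^+$. Hence, for a mapping class $f$, the inclusion $f(\mathcal H)\subset S^+$ implies $ft_c^{\pm1}(\mathcal H)\subset S^+$ for all $c\in\mathcal H$. Thus $S^+$ contains every non-separating curve. Any separating curve is the curve $z$ of a relation \eqref{eq:sphere} in which $x$, $y$ and the $d_i$ are non-separating, so it lies in $S^+$ as well. Therefore $S^+=S(\Sigma)$. The injectivity statements follow from Proposition \ref{prop:rigid}. \qed

\section{Fenchel--Nielsen coordinates on a torus}\label{sec:FN}

Put $n=3g-3$ and $N=2n$. In the rest of the paper we assume that $\Phi:\T\to X$ is a dominant morphism from an algebraic torus, and seek a contradiction. We may assume $\dim\T=N$: take a point where $\Phi$ is a submersion, and restrict to a translate of a subtorus transverse to the fiber there. We view $\C[X]$ as a subring of $\C[\T]$.

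\subsection{Logarithmic systems}
In this subsection $\T$ can be any torus. An \emph{algebraic function} is an element of an algebraic closure of $\C(\T)$.

For a real cocharacter $v$ and $F\in\C[\T]$, let $\deg_vF$ be the largest value of $v$ on a monomial of $F$. If $v$ is integral and primitive, choose coordinates $(s,z)$ on $\T$ with $\deg_vs=-1$ and $\deg_vz_i=0$. Fix an expansion of algebraic functions as Puiseux series in $s$. This extends $\deg_v$, and gives each $F\ne0$ a leading term $\bar F$, which is again an algebraic function. Rational $v$ are handled by scaling. Similarly, for a prime divisor $H\subset\T$ we fix an extension of $\ord_H$. We say that $F$ is \emph{constant on $H$} if $\ord_H(F-c)>0$ for some $c\in\C^*$.

\begin{definition}
A \emph{logarithmic system} is a tuple $(y_i)$ of $\dim\T$ algebraic functions such that $\bigwedge_i\dlog y_i$ is a non-zero translation-invariant form.
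\end{definition}

Multiplicatively independent monomials in the $y_i$ can always be completed to a logarithmic system.

\begin{lemma}\label{lem:log}
Let $(y_i)$ be a logarithmic system.
\begin{enumerate}
\item[(a)] For rational $v$, the $\bar y_i$ form a logarithmic system. In particular they are algebraically independent, so the degree of a Laurent polynomial in the $y_i$ is the largest degree of its monomials.
\item[(b)] If independent monomials $m_j$ in the $y_i$ take constant values $c_j$ on a prime divisor $H$, then $\sum_j\ord_H(m_j-c_j)\le1$.
\item[(c)] Suppose that $y_1=cy^k$ for a primitive character $y$, and let $W=\{y=\zeta\}$. The leading coefficients of $y_2,y_3,\dots$ as series in $y-\zeta$ form a logarithmic system on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(r,z)$ be a transcendence basis and let $F=c(z)r^k+\cdots$ be a Puiseux series in $r$. In the basis $\dlog r,\dlog z_i$, we have
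\begin{equation}\label{eq:dlog}
\dlog F=k\dlog r+\dlog c+(\text{terms of positive order in }r).
\end{equation}
Taking $r=s$ gives (a). Taking $r=y-\zeta$ gives (c), because $\dlog y_1$ is a unit times $dr$. For (b), let $r$ be a local equation of $H$ and let $z$ restrict to a transcendence basis on $H$. In the basis above, the invariant volume form has order $1$, and any wedge of logarithmic differentials has order at least $0$. Now use $\dlog m_j=m_j^{-1}(m_j-c_j)\dlog(m_j-c_j)$.
\end{proof}

\subsection{Lengths and twists}
Write $x_\gamma\in\C[X]$ for the trace function of a curve $\gamma$. Fix a pants decomposition. To each of its curves, with trace $x$, we attach four elements $h,U,V,K$ of $\C[X]$.

If the curve lies between two distinct pants, let $a,b$ and $c,d$ be their other boundary traces. Let $y,z$ be the traces of two curves crossing it twice, as in Fricke's relation for the four-holed sphere, with $y$ surrounding $b,c$. Put
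\begin{gather*}
h=y,\qquad U=(x^2-4)y-x(ac+bd)+2(ad+bc),\\
V=2z+xy-ac-bd,\qquad K=\kappa(x,a,b)\kappa(x,c,d).
\end{gather*}
Otherwise the curve lies in a one-holed torus with boundary trace $a=x^2+y^2+z^2-xyz-2$. With $k=x^2-2-a$, put
$$h=y^2,\qquad U=(x^2-4)y^2-2k,\qquad V=y(2z-xy),\qquad K=k^2.$$
In both cases $h$ is the trace function of a multicurve which crosses our curve twice and misses the other pants curves. Completing squares in Fricke's relations \cite{Go09} gives the Pell equation
\begin{equation}\label{eq:pell}
U^2-(x^2-4)V^2=4K.
\end{equation}

Lift Teichm\"uller space to $X$, where it is Zariski dense. For each pants curve $e$, let $\ell_e,\tau_e$ be the Fenchel--Nielsen length and twist. Put $Q_e=\pm\exp(\ell_e/2)$, with the sign of the trace $x_e$, and $E_e=\exp(\tau_e)$. With suitable origins for the twists, and after changing the signs of $U_e,V_e$ if needed, the classical formulas for the length of the dual curve \cite{Ok} read
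\begin{equation}\label{eq:FN}
\begin{gathered}
x_e=Q_e+Q_e^{-1},\qquad U_e=(E_e+E_e^{-1})\sqrt{K_e},\\
(Q_e-Q_e^{-1})V_e=(E_e-E_e^{-1})\sqrt{K_e}.
\end{gathered}
\end{equation}
By Wolpert's formula \cite{Wo}, a constant multiple of Goldman's symplectic form on $X^\irr$ is
\begin{equation}\label{eq:wolpert}
\omega=\sum_e\dlog Q_e\wedge\dlog E_e.
\end{equation}
All these functions are algebraic over $\C(X)$, and we regard them as algebraic functions on $\T$. Both formulas survive the \emph{inversion} $(Q_e,E_e)\mapsto(Q_e^{-1},E_e^{-1})$ of any one pair. Put $Y_e=E_e\sqrt{K_e}=\frac12\big(U_e+(Q_e-Q_e^{-1})V_e\big)$.

By \eqref{eq:kappa}, $K_e$ is a monomial times a product of binomials $Q^\mu-1$. A pair of pants with three distinct boundary curves contributes the four exponents $(1,\pm1,\pm1)$ on these curves. A pair of pants $(\alpha,\beta,\beta)$ has $\kappa=(x_\alpha-2)(x_\alpha+2-x_\beta^2)$. On $(\alpha,\beta)$, it contributes to $K_\alpha$ the exponent $(1,0)$ twice and the exponents $(1,\pm2)$ once each. In $K_\beta$ the exponents $(1,\pm2)$ occur twice each.

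\begin{lemma}\label{lem:rational}
For each curve $\gamma$ there is a rational function $R_\gamma$ with $x_\gamma^2=R_\gamma(Q,Y)$. The same $R_\gamma$ works after inverting any of the pairs.
\end{lemma}

\begin{proof}
A general fiber of $(x_e):X\to\C^n$ is obtained by gluing fixed irreducible representations of the pants. It is thus an image of $(\C^*)^n$, and is irreducible. It follows that $\C(Q)$ is algebraically closed in $\C(X)(Q)$, and that each substitution $Q_e\mapsto Q_e^{-1}$ is an automorphism of this field over $\C(X)$. The latter fact gives the second assertion.

On Teichm\"uller space, $x_\gamma$ is a Laurent polynomial in the $E_e^{1/2}$, with exponents of fixed parities and coefficients depending only on the lengths. So $x_\gamma^2=\sum_kc_k(\ell)Y^k$. The Dehn twist along $e$ preserves $\C(X)$ and multiplies $Y_e$ by $Q_e^2$. By a Vandermonde argument, each $c_k$ lies in $\C(X)(Q)$. Being a function of the lengths, it is algebraic over $\C(Q)$, so it lies in $\C(Q)$.
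\end{proof}

\begin{lemma}\label{lem:etale}
The form $\omega$ is translation-invariant on $\T$. The map $\Phi$ is \'etale over $X^\irr$, and $(Q,E)$ and $(Q,Y)$ are logarithmic systems.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{BS}, $\omega$ extends to a regular form on any resolution of $X$. The map $\Phi$ lifts to a resolution outside codimension two, so $\omega$ is regular on $\T$. Its coefficients in a basis of invariant forms are therefore Laurent polynomials. By \eqref{eq:wolpert} and \eqref{eq:dlog} they have degree at most $0$ for every $v$, so they are constant. Finally $\omega^n\ne0$ because $\Phi$ is dominant. So $\omega^n$ vanishes nowhere, and the other claims follow.
\end{proof}

\subsection{The multicurve of a cocharacter}

\begin{proposition}\label{prop:lambda}
\begin{enumerate}
\item[(a)] For each rational cocharacter $v$ there is a multicurve $\lambda(v)$ with positive rational weights such that $\deg_vx_\gamma=i(\lambda(v),\gamma)$ for all curves $\gamma$. It is empty only if $v=0$.
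\item[(b)] Take a pants decomposition \emph{adapted} to $v$, meaning that $\lambda(v)=\sum_et_e\,e$ with $t_e\ge0$. After inverting some pairs,
$$\deg_vQ_e=\deg_vK_e=0,\qquad\deg_vE_e=\deg_vh_e=2t_e.$$
If $t_e>0$, then $\bar Q_e$ is a constant times a non-trivial character, and
\begin{equation}\label{eq:leading}
\bar E_e^2\,\bar K_e=\bar U_e^2=(\bar x_e^2-4)^2\,\bar h_e^2=(\bar x_e^2-4)\bar V_e^2.
\end{equation}
\item[(c)] Every curve is $\lambda(v)$ for some $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take any decomposition, and invert pairs so that $a_e=\deg_vQ_e\ge0$. Let $b_e=\deg_vY_e$. By Lemma \ref{lem:log}(a), $2\deg_vx_\gamma$ is the degree of $R_\gamma$ for the weights $(a,b)$. Choose very general real numbers $c_e,c'_e>1$. The equations $|Q_e|=c_et^{a_e}$ and $Y_e=c_e't^{b_e}$, for $t\ge1$, define a path in Teichm\"uller space. Along it, the length of each $\gamma$ divided by $2\log t$ tends to $\deg_vx_\gamma$. By Thurston's compactification, this limit is zero or the intersection function of a measured lamination. As its values are rational, the lamination is a rational multicurve \cite{FLP}.

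(b) Since $\deg_vx_e=0$, we have $\deg_vQ_e=0$. By Lemma \ref{lem:log}(a), every non-zero Laurent polynomial in the $Q_e$ has degree $0$. Also $\deg_vh_e=2t_e$. The definition of $U_e$ and \eqref{eq:FN} then give $|\deg_vE_e|=2t_e$, as well as \eqref{eq:leading}. If all $t_e$ vanish, the degree is trivial on $\C(Q,E)$, so $v=0$; this completes (a). If $t_e>0$, then \eqref{eq:leading} shows that $\bar x_e^2-4$ is a square, so $\bar Q_e\in\C(\T)$. Both $\bar Q_e$ and its inverse are integral over $\C[\T]$, so $\bar Q_e$ is a unit. It is not constant, by Lemma \ref{lem:log}(a).

(c) Take a decomposition containing the curve $\gamma$. The coordinates of $\T$ form a logarithmic system on the torus with coordinates $(Q,E)$. Give $E_\gamma$ degree $2$, and the other $Q_e,E_e$ degree $0$. By Lemma \ref{lem:log}(a), the resulting degree restricts on $\C[\T]$ to some $\deg_v$. The decomposition is adapted to $v$, and $\lambda(v)=\gamma$ by (b).
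\end{proof}

From now on we normalize as in (b). By \eqref{eq:dlog}, Wolpert's formula passes to leading terms. Contracting with the invariant vector field $v$, we get
\begin{equation}\label{eq:contract}
\omega=\sum_e\dlog\bar Q_e\wedge\dlog\bar E_e,\qquad \iota_v\omega=-2\sum_et_e\dlog\bar Q_e.
\end{equation}

\subsection{The Pell equation near trace $\pm2$}
Let $v$ be primitive and let $\alpha$ be a component of $\lambda(v)$. Write $\bar Q_\alpha=cy^k$ with $y$ a primitive character, and use coordinates $(s,y,z)$ on $\T$. Let $W=\{y=\zeta\}$ be a component of $\{\bar x_\alpha^2=4\}$, say with $\bar x_\alpha|_W=2\epsilon$. Put $r=y-\zeta$.

We call $W$ \emph{exceptional} if $\epsilon=1$ and $\alpha$ bounds a one-holed torus. Since $g\ge3$, such a torus lies on one side only. For an adapted decomposition, put $K_*=K_\alpha/(x_\alpha-2)$ if $W$ is exceptional, and $K_*=K_\alpha$ if not. If $\alpha$ lies between two distinct pants, $\bar K_*|_W$ has one factor for each of them. Omitting bars and restrictions, the factor for $(\alpha,\beta,\beta')$ is
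\begin{equation}\label{eq:factor}
(x_\beta-\epsilon x_{\beta'})^2=Q_\beta^{-2}(Q_\beta Q_{\beta'}-\epsilon)^2(Q_\beta Q_{\beta'}^{-1}-\epsilon)^2.
\end{equation}
In the exceptional case, the factor for $(\alpha,\beta,\beta)$ is instead
\begin{equation}\label{eq:factor2}
4-x_\beta^2=-Q_\beta^{-2}(Q_\beta^2-1)^2.
\end{equation}
If $\alpha$ is interior to a one-holed torus of the decomposition with boundary $\beta$, then $\bar K_*|_W=(2-x_\beta)^2$. By Lemma \ref{lem:log}(c), the $\bar Q_e|_W$ with $e\ne\alpha$ are part of a logarithmic system on $W$. So $\bar K_*|_W\ne0$ in all cases.

\begin{proposition}\label{prop:pell}
We have $x_\alpha\neq\bar x_\alpha$. Moreover there is a non-zero $f\in\C[W]$, homogeneous of negative $v$-degree, with the following property. For any adapted decomposition, put $j=\ord_W\bar h_\alpha$ and $G=(\bar h_\alpha/r^j)|_W\in\C[W]$. Then
\begin{equation}\label{eq:key}
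G^2f^m\in\C^*\cdot\bar K_*|_W,
\end{equation}
where $m=j+1$ if $W$ is exceptional and $m=j+2$ otherwise.
\end{proposition}

\begin{proof}
We drop the index $\alpha$. Modulo $s$, the function $x^2-4$ is $r^2$ times a unit of $\C[[r]]$. By Weierstrass preparation in $\C[z^{\pm1}][[s,r]]$,
$$x^2-4=u^2\big((r-r_0)^2-d\big),\qquad r_0,d\in s\,\C[z^{\pm1}][[s]],$$
with $u$ a unit. We will show that $d\ne0$, which implies $x\ne\bar x$. We then take for $f$ the leading term of $d$. It does not depend on the decomposition.

Suppose first that $W$ is not exceptional. Let $k$ be an algebraic closure of $\C(z)$, so that $K$ is a unit of $k[[s,r]]$. Adjoin a square root $p$ of $(r-r_0)^2-d$, and put $a,a'=r-r_0\pm p$. We obtain the ring $\mathcal S=k[[s,a,a']]/(aa'-d)$. With $l=\deg_vU>0$, the conjugate elements $\Xi,\Xi'=s^l(U\pm upV)$ of $\mathcal S$ satisfy
$$\Xi+\Xi'=2s^lU,\qquad\Xi\Xi'=4s^{2l}K.$$
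The curve $s=0$ has two branches, $a=0$ and $a'=0$, which conjugation exchanges. By these two equations, $\Xi$ vanishes on exactly one of them. After changing the sign of $u$, we may assume it is $a=0$. On the other branch, $a=2r$ and $\Xi=2s^l\bar U$. By \eqref{eq:leading}, $\ord_W\bar U=m$. So on that branch
$$\Xi=ca^m+\cdots,\qquad c=2^{1-m}s^l(\bar U/r^m)|_W\in k^*.$$

If $d=0$, then in $\mathcal S/(a')=k[[s,a]]$ the element $\Xi$ divides $s^{2l}$ and is not divisible by $s$. It is then a unit, contradicting $m\ge1$. Hence $d\ne0$, and $\mathcal S$ is a normal domain. The divisors of $\Xi$ and of $a$ are both positive multiples of the branch $s=a=0$. So a power of $\Xi$ is a unit times a power of $a$, and the other branch shows that the ratio of the exponents is $m$. By normality, $\Xi$ is $a^m$ times a unit with constant term $c$. Multiplying by the conjugate and taking leading terms, we find $c^2f^m=4s^{2l}\bar K|_W$. This is \eqref{eq:key}.

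If $W$ is exceptional, the formula for $U$ shows that $x-2$ divides it. Then \eqref{eq:pell} also holds for the triple $\big((x+2)V,\ U/(x-2),\ -(x+2)K_*\big)$. Since $\ord_W\bar V=j+1$, the same argument applies to this triple.
\end{proof}

\section{Divisors missed by the torus}\label{sec:missing}

\subsection{Missing divisors}
Let $X'$ be the normalization of $X$ in $\C(\T)$. It is finite over $X$, and $\C[X']\subset\C[\T]$. A prime divisor $D\subset X'$ is \emph{missing} if some character of $\T$ has a zero or a pole along $D$. In that case $-\ord_D$, restricted to characters, is a positive multiple of a primitive cocharacter $v$.

Until Section \ref{sec:end} we fix such $D$ and $v$, and a decomposition adapted to $v$. By \eqref{eq:contract}, $\iota_v\omega$ is a non-zero multiple of $\dlog y$, for a primitive character $y$ whose exponent is proportional to that of $\prod\bar Q_e^{t_e}$. We use coordinates $(s,y,z)$. Thus $s$ vanishes on $D$, while $y$ and the $z_i$ have order $0$ along $D$.

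\begin{lemma}\label{lem:base}
The function $y$ takes a constant value $\zeta\in\C^*$ on $D$. If $F\in\C[X]$ has positive $v$-degree, then $\bar F$ vanishes on $Z=\{y=\zeta\}\subset\T$.
\end{lemma}

\begin{proof}
The image of $D$ is a divisor of $X$, so it meets $X^\irr$. Hence $\omega$ is regular at the generic point of $D$, and its restriction to $D$ has rank $N-2$. Write $\omega=c\dlog s\wedge\dlog y+\omega_0$, where $c\ne0$ and $\omega_0$ involves only $y,z$. The residue along $D$ vanishes, so $y|_D$ is a constant $\zeta$. If $\pi$ is a local equation of $D$, writing $y=\zeta+\pi y_1$ shows that $\dlog s\wedge\dlog y$ restricts to zero on $D$. So $\omega_0|_D$ has rank $N-2$, and the $N-2$ functions $z_i|_D$ are algebraically independent. Finally, $F=s^{-k}(F_0(y,z)+sF_1(y,z)+\cdots)$ has no pole along $D$. For $k>0$ this forces $F_0(\zeta,z)=0$.
\end{proof}

\subsection{The multicurve has one component}

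\begin{proposition}\label{prop:single}
The multicurve $\lambda(v)$ is a multiple of one curve $\alpha$, and $Z$ is a component of $\{\bar x_\alpha^2=4\}$. In particular $x_\alpha=\pm2$ on $D$.
\end{proposition}

\begin{proof}
The $\bar Q_e$ with $t_e>0$ are independent characters, up to constants. If $\mu\ne0$ is supported on these $e$, call a component $H$ of a level set of $\bar Q^\mu$ a \emph{wall of exponent $\mu$}. Thus $Z$ is a wall, with exponent proportional to $(t_e)$. Walls have three properties.

\smallskip
(i) \emph{A monomial in the $\bar Q_e$ which is constant on $H$ has exponent proportional to $\mu$.} This is Lemma \ref{lem:log}(b), since $\bar Q^\mu$ minus its value already has order $1$ along $H$.

(ii) \emph{The vector $(\ord_H\bar E_e)_e$ is proportional to $\mu$.} All $\bar Q_e$ have order $0$ along $H$, because $\bar x_e$ is regular. The residue of \eqref{eq:contract} along $H$ therefore gives $\sum_e(\ord_H\bar E_e)\dlog\bar Q_e|_H=0$. Now apply (i).

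(iii) \emph{If $t_e>0$ and $\bar Q_e^2\not\equiv1$ on $H$, then}
$$0\le\ord_H\bar h_e\le\ord_H\bar K_e,\qquad\ord_H\bar E_e=\ord_H\bar h_e-\tfrac12\ord_H\bar K_e.$$
Indeed, by Hensel's lemma $Q_e$ is a power series in $s$ whose coefficients have no pole along $H$. So the coefficients of $K_e/Y_e=\frac12(U_e-(Q_e-Q_e^{-1})V_e)$ have none either. Its leading term is $\bar K_e/\bar U_e$, and we conclude by \eqref{eq:leading}.

\smallskip
Choose $e$ with $t_e>0$. By Lemma \ref{lem:base}, $\bar h_e$ vanishes on $Z$. By (iii), either $\bar Q_e^2-1$ or a binomial factor of $\bar K_e$ vanishes on $Z$. By (i), its exponent is proportional to $(t_e)$. From the list of exponents, either the proposition holds or we are in one of two cases:
\begin{enumerate}
\item[(A)] $\lambda(v)$ is a multiple of $\alpha_1+\alpha_2+\alpha_3$, for three distinct curves bounding a pair of pants, and $\bar Q_1\bar Q_2\bar Q_3=1$ on $Z$;
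\item[(B)] $\lambda(v)$ is a multiple of $\alpha+2\beta$, for a pair of pants $(\alpha,\beta,\beta)$, and $\bar Q_\alpha\bar Q_\beta^2=1$ on $Z$.
\end{enumerate}
In both cases, choose a point of $Z$ where $\bar Q_e=1$ for all components $e$ of $\lambda(v)$. All divisors below are the components through this point. Let $W_e$ be given by $\bar Q_e=1$. If two distinct walls $H,H'\neq W_e$ meet $W_e$ along the same divisor $\Delta\subset W_e$, then \eqref{eq:key} gives
\begin{equation}\label{eq:two}
2\big(\ord_H\bar h_e+\ord_{H'}\bar h_e\big)\le2\ord_\Delta G\le\ord_\Delta(\bar K_*|_{W_e}).
\end{equation}

\emph{Case} (A). Let $\mu^0=(1,1,1)$, and let $\mu^i$ be obtained from it by changing the sign of the $i$-th entry. Let $H_k$ be the wall $\bar Q^{\mu^k}=1$, so that $H_0=Z$. Since $g\ge3$, no other pair of pants has boundary $\alpha_1,\alpha_2,\alpha_3$. So $\ord_{H_k}\bar K_i=1$ by (i). By (ii) and (iii), there are signs $\epsilon_k$ with
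$$\ord_{H_k}\bar h_i=\tfrac12(1+\epsilon_k\mu^k_i),$$
and $\epsilon_0=1$ by Lemma \ref{lem:base}.

Let $\{i,j,k\}=\{1,2,3\}$. The walls $H_0,H_i$ meet $W_i$ along $\bar Q_j\bar Q_k=1$, and the walls $H_j,H_k$ meet it along $\bar Q_j=\bar Q_k$. Along either divisor, our pair of pants contributes order $2$ to $\bar K_*|_{W_i}$, by \eqref{eq:factor}. The other pair of pants contributes nothing, by Lemma \ref{lem:log}(b) on $W_i$. So by \eqref{eq:two}, $\bar h_i$ vanishes on at most one wall of each pair. The pairs $H_0,H_i$ give $\epsilon_i=1$ for all $i$. But then $\bar h_1$ vanishes on both $H_2$ and $H_3$, a contradiction.

\emph{Case} (B). Let $H_\pm$ be the walls $\bar Q_\alpha\bar Q_\beta^{\pm2}=1$, so that $H_+=Z$. Along each of them $\bar K_\alpha$ has order $1$ and $\bar K_\beta$ has order $2$. By (ii), (iii) and Lemma \ref{lem:base}, the orders of $(\bar h_\alpha,\bar h_\beta)$ are $(1,2)$ along $H_+$, and $(1,0)$ or $(0,2)$ along $H_-$.

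Both walls meet $W_\alpha$ along $\bar Q_\beta=1$. There $\bar K_*|_{W_\alpha}$ has order $2$, by \eqref{eq:factor2} and Lemma \ref{lem:log}(b). So \eqref{eq:two} excludes $(1,0)$. Both walls meet $W_\beta$ along $\bar Q_\alpha=1$, where $\bar K_*|_{W_\beta}=(2-\bar x_\alpha)^2$ has order $4$. So \eqref{eq:two} excludes $(0,2)$ as well.

The last assertion holds because $x_\alpha-\bar x_\alpha$ is divisible by $s$.
\end{proof}

\subsection{Linearity}
We say that $\alpha$ is a \emph{missing curve}. Apply Proposition \ref{prop:pell} to $W=Z$. By Lemma \ref{lem:base}, $j\ge1$ for every decomposition containing $\alpha$.

\begin{lemma}\label{lem:monomial}
The function $f$ is a constant times a character of $W$.
\end{lemma}

\begin{proof}
Since $g\ge3$, we can choose the decomposition so that $\alpha$ lies between two distinct pants whose four other boundary curves are distinct, except that a side which is a one-holed torus gives a pair of pants $(\alpha,\beta,\beta)$. The non-trivial monomials occurring in the binomials of \eqref{eq:factor} and \eqref{eq:factor2} are then independent. By Lemma \ref{lem:log}(b), $\bar K_*|_W$ has order at most $2$ along every prime divisor of $W$. If $m\ge3$, then \eqref{eq:key} shows that $f$ has no zero, and we are done.

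We may therefore assume that $W$ is exceptional, and that $m=2$ both for this decomposition and for the one in which $\beta$ is replaced by its dual curve $\beta'$. We show that this cannot happen. By \eqref{eq:key}, \eqref{eq:factor} and \eqref{eq:factor2}, the restrictions of $\bar x_\beta^2-4$ and $\bar x_{\beta'}^2-4$ to $W$ are squares. Hence
$$\bar x_\beta|_W=a+a^{-1},\qquad\bar x_{\beta'}|_W=b+b^{-1}$$
for units $a,b$ of $\C[W]$. As $\bar x_\alpha|_W=2$, formula \eqref{eq:FN} for $\beta$ gives $\bar E_\beta|_W=b^{\pm2}$. So $a$ and $b$ are independent, by Lemma \ref{lem:log}(c). Choose a point of $W$ where $a=b=1$.

In the analytic local ring of $\T$ at this point, $\bar x_\alpha-2=\rho^2$, where $\rho=\bar Q_\alpha^{1/2}-\bar Q_\alpha^{-1/2}$ is a local coordinate defining $W$. Let $\beta''$ be a resolution of $\beta\cup\beta'$, and put $F=2\bar x_{\beta''}-\bar x_\beta\bar x_{\beta'}$. Fricke's relation gives
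$$(F+2\rho)(F-2\rho)=(\bar x_\beta^2-4)(\bar x_{\beta'}^2-4).$$
Both factors on the left vanish at the point, and one of them has non-zero differential. That factor is prime, so it divides one of the factors on the right. On $W$, this says that $(a-a^{-1})(b-b^{-1})$ divides $(a-a^{-1})^2$ or $(b-b^{-1})^2$. This is impossible, since $a-1$ and $b-1$ are part of a system of local coordinates.
\end{proof}

\begin{proposition}\label{prop:linear}
For each missing curve $\alpha$ there is a rational subspace $L_\alpha$ of codimension $2$ in the space of cocharacters with the following property. A rational $w$ lies in $L_\alpha$ if and only if $i(\lambda(w),\alpha)=0$ and $\alpha$ is not a component of $\lambda(w)$.
\end{proposition}

\begin{proof}
The function $x_\alpha$ is the sum of $\bar Q_\alpha+\bar Q_\alpha^{-1}$ and of monomials of negative $v$-degree. There is at least one such monomial, by Proposition \ref{prop:pell}. So $C=\{w:\deg_wx_\alpha\le0\}$ is a rational polyhedral cone properly contained in the hyperplane $y^\perp$, with $v$ in its relative interior. Cocharacters in $y^\perp$ define degrees on $\C[W]$, and restriction to $W$ does not increase these degrees. By Lemma \ref{lem:monomial}, $\ell(w)=-\deg_wf$ is a linear form on $y^\perp$, and $\ell(v)>0$.

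\emph{Claim: if $w\in C$ is rational and $\alpha$ is not a component of $\lambda(w)$, then $\ell(w)\le0$.}

Take a decomposition containing $\alpha$ and the components of $\lambda(w)$. It is adapted to $v$, and bars still refer to $v$. We have $\deg_wh_\alpha=0$, so $\deg_wG\le0$. We have $\deg_wx_e=0$, so the $\bar Q_e|_W$ have $w$-degree $0$. By Lemma \ref{lem:log}(a) on $W$, so does $\bar K_*|_W$. Now \eqref{eq:key} gives $\deg_wf\ge0$, which proves the claim.

If $w$ is a rational point of the relative boundary of $C$, then at least three monomials of $x_\alpha$ have $w$-degree $0$. By Proposition \ref{prop:lambda}(b), $\alpha$ is then not a component of $\lambda(w)$. By the claim and density, $\ell\le0$ on the boundary of $C$. The open half-space $\{\ell>0\}$ of $y^\perp$ thus meets $C$ but not its boundary, so it lies in $C$. As $C$ is a proper closed convex cone, $C=\{\ell\ge0\}$.

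Let $L_\alpha$ be the boundary of $C$. We have just seen that its rational points satisfy the two conditions. The converse is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:torus}}\label{sec:end}
We first show that missing curves are pairwise disjoint. Suppose that two of them, $\alpha$ and $\beta$, intersect. The subspace $L=L_\alpha\cap L_\beta$ has dimension at least $N-4>0$. So some non-empty multicurve is disjoint from both, and $\alpha\cup\beta$ does not fill $\Sigma$. Let $\gamma$ be an essential boundary component of a regular neighborhood of $\alpha\cup\beta$, in minimal position. It differs from $\alpha$ and $\beta$. Moreover, every multicurve disjoint from $\alpha$ and $\beta$ has zero intersection with $\gamma$.

By Proposition \ref{prop:lambda}(c), there is a primitive $w$ with $\lambda(w)$ a multiple of $\gamma$. Then $w\in L$, hence $-w\in L$. So $\deg_wx_\gamma=\deg_{-w}x_\gamma=0$, and $x_\gamma$ equals its leading term for $w$. This contradicts Proposition \ref{prop:pell}.

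We can therefore choose a pants decomposition containing all missing curves. Put $\Pi=\prod_e(x_e^2-4)$. By Proposition \ref{prop:single}, $\Pi$ vanishes on every missing divisor. Since $X'$ is normal, all characters of $\T$ are regular where $\Pi\neq0$, that is, $\C[X'][\Pi^{-1}]=\C[\T][\Pi^{-1}]$. Together with Lemma \ref{lem:etale}, this shows that $\Phi$ is a finite \'etale cover of
$$X^\circ=X^\irr\cap\{\Pi\ne0\}.$$

It remains to exhibit an affine line in $X^\circ$, of the kind studied in \cite{Wh}. As $g\ge3$, some pair of pants $P$ has three distinct boundary curves. Take a non-abelian upper triangular representation of $P$ with boundary traces different from $\pm2$. Its boundary holonomies are $u(z_i)D_iu(-z_i)$, where the $D_i$ are diagonal and $u(z)=\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$. Replacing each $z_i$ by $tz_i$ gives a representation of $P$ for every $t\in\C$.

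Give the remaining pants curves general traces, and fix representations of the other pants with the resulting boundary traces. At least one of them is irreducible. Glue them to $P$ using the frames $u(tz_i)$, in which the boundary holonomies do not depend on $t$. This defines a morphism $\C\to X^\circ$. It is not constant: its values at $0$ and $1$ are characters of irreducible representations, of which only the first is abelian on $P$.

A finite \'etale cover of the affine line is trivial. So this morphism lifts to a non-constant morphism $\C\to\T$. This is impossible, because every unit of $\C[t]$ is constant. Theorem \ref{thm:torus} follows, and with it Theorem \ref{thm:none}. \qed

\begin{thebibliography}{BW16}

\bibitem[AK]{AK} D. Allegretti and H. K. Kim, \emph{A duality map for quantum cluster varieties from surfaces}, Adv. Math. 306 (2017).

\bibitem[AB]{AB} H. Arg\"uz and P. Bousseau, \emph{Log Calabi--Yau compactifications of $SL(2,\C)$ character varieties}, arXiv:2608.10918.

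\bibitem[A+]{A+} S. Arthamonov, L. Chekhov, P. Di Francesco, R. Kedem, G. Schrader, A. Shapiro and M. Shapiro, \emph{Cluster structure on genus 2 spherical DAHA: seven-colored flower}, arXiv:2402.16074.

\bibitem[Ba]{Ba} J. Barrett, \emph{Skein spaces and spin structures}, Math. Proc. Cambridge Philos. Soc. 126 (1999).

\bibitem[BS]{BS} G. Bellamy and T. Schedler, \emph{Symplectic resolutions of character varieties}, Geom. Topol. 27 (2023); arXiv:1909.12545.

\bibitem[BKL]{BKL} W. Bloomquist, H. Karuo and T. L\^e, \emph{Degenerations of skein algebras and quantum traces}, arXiv:2308.16702.

\bibitem[BW11]{BW11} F. Bonahon and H. Wong, \emph{Quantum traces for representations of surface groups in $\mathrm{SL}_2(\C)$}, Geom. Topol. 15 (2011).

\bibitem[BW16]{BW16} F. Bonahon and H. Wong, \emph{Representations of the Kauffman bracket skein algebra I}, Invent. Math. 204 (2016).

\bibitem[Bu]{Bu} D. Bullock, \emph{Rings of $\mathrm{SL}_2(\C)$-characters and the Kauffman bracket skein module}, Comment. Math. Helv. 72 (1997).

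\bibitem[BP]{BP} D. Bullock and J. Przytycki, \emph{Multiplicative structure of Kauffman bracket skein module quantizations}, Proc. Amer. Math. Soc. 128 (2000).

\bibitem[CS]{CS} J. Cooke and P. Samuelson, \emph{On the genus two skein algebra}, J. London Math. Soc. 104 (2021).

\bibitem[DS]{DS} R. Detcherry and R. Santharoubane, \emph{An embedding of skein algebras of surfaces into quantum tori from Dehn--Thurston coordinates}, arXiv:2205.03291.

\bibitem[DP]{DP} A. Dubouloz and K. Palka, \emph{The Jacobian conjecture fails for pseudo-planes}, Adv. Math. 339 (2018).

\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem[FG]{FG} C. Frohman and R. Gelca, \emph{Skein modules and the noncommutative torus}, Trans. Amer. Math. Soc. 352 (2000).

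\bibitem[FKL]{FKL} C. Frohman, J. Kania-Bartoszynska and T. L\^e, \emph{Unicity for representations of the Kauffman bracket skein algebra}, Invent. Math. 215 (2019).

\bibitem[Go86]{Go86} W. Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. 85 (1986).

\bibitem[Go09]{Go09} W. Goldman, \emph{Trace coordinates on Fricke spaces of some simple hyperbolic surfaces}, Handbook of Teichm\"uller theory II, EMS, 2009.

\bibitem[Ko]{Ko} J. Korinman, \emph{Stated skein algebras and their representations}, arXiv:2105.09563.

\bibitem[LY]{LY} T. L\^e and T. Yu, \emph{Stated skein modules of marked 3-manifolds/surfaces, a survey}, arXiv:2005.14577.

\bibitem[MaS]{MaS} J. March\'e and C.-L. Simon, \emph{Valuations on the character variety: Newton polytopes and residual Poisson bracket}, arXiv:2104.04340.

\bibitem[MoS]{MoS} J. Morgan and P. Shalen, \emph{Valuations, trees, and degenerations of hyperbolic structures I}, Ann. of Math. 120 (1984).

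\bibitem[Ok]{Ok} T. Okai, \emph{Effects of a change of pants decompositions on their Fenchel--Nielsen coordinates}, Kobe J. Math. 10 (1993).

\bibitem[PS]{PS} J. Przytycki and A. Sikora, \emph{On skein algebras and $Sl_2(\C)$-character varieties}, Topology 39 (2000).

\bibitem[Sa]{Sa} R. Santharoubane, \emph{Algebraic generators of the skein algebra of a surface}, Algebr. Geom. Topol. 24 (2024).

\bibitem[SS]{SS} G. Schrader and A. Shapiro, \emph{The algebraic modular functor conjecture in type $A_n$ quantum Teichm\"uller theory}, arXiv:2509.03820.

\bibitem[Tu]{Tu} V. Turaev, \emph{Skein quantization of Poisson algebras of loops on surfaces}, Ann. Sci. \'Ecole Norm. Sup. 24 (1991).

\bibitem[Wh]{Wh} J. P. Whang, \emph{Arithmetic of curves on moduli of local systems}, arXiv:1803.04583.

\bibitem[Wo]{Wo} S. Wolpert, \emph{On the Weil--Petersson geometry of the moduli space of curves}, Amer. J. Math. 107 (1985).

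\end{thebibliography}
\end{document}
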